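# A short proof of the Hawkins–Rejzner formula for the interacting star product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hawkins and Rejzner expressed the interacting star product of perturbative algebraic quantum field theory as a sum over acyclic graphs, built from the full action and its advanced propagator. We give a short proof of both of their main theorems. When the graph sum is tested on exponentials, Taylor's formula at a source vertex cancels every term but one. The argument needs no composition formula for graphs and no resummation. It also applies when the coupling constant is a number.

## 1. The theorem

### Setting

We use the definitions of [HR]. Fields $\varphi$ are smooth sections of a vector bundle over a globally hyperbolic spacetime. A smooth functional $F$ is *regular* if every derivative $F^{(n)}(\varphi)$ is a test kernel, that is, smooth and compactly supported.

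The action is $S=S_0+\lambda V$, with $S_0$ quadratic and $V$ regular. Let $A$ be the advanced propagator of $S_0$. Let $C$ be its Feynman propagator for a chosen Hadamard distribution $H$. For Theorem 1 we use only that $A$ maps test sections continuously to smooth sections and that $C$ is a symmetric bidistribution. Until Section 4, both $\hbar$ and $\lambda$ are formal. Put $\epsilon=-i\hbar$.

The free product and the inverse quantum Møller operator are

$$
F\star G=\sum_{n\ge0}\frac{\epsilon^n}{n!}\big\langle F^{(n)},A^{\otimes n}G^{(n)}\big\rangle,
\qquad
PG=\exp(-\lambda V/\epsilon)\cdot\big(\exp(\lambda V/\epsilon)\star G\big).
\tag{1}
$$

In [HR] they are written $\star_{\mathcal T}$ and $R^{-1}_{\mathcal T,\lambda V}$. Taking $n$ derivatives of $\exp(\lambda V/\epsilon)$ produces at most $n$ factors $\lambda/\epsilon$. Hence $P$ is a power series in $\hbar,\lambda$ whose coefficients are differential operators. It is invertible because $P=\mathrm{id}+O(\lambda)$.

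The interacting product and its Wick-ordered form are given by

$$
PF\star_{\rm int}PG=P(F\star G),
\qquad
F\star_{H,\rm int}G=T\big(T^{-1}F\star_{\rm int}T^{-1}G\big),
\tag{2}
$$

where $T=\exp\big(\tfrac\hbar2\langle C,\delta^2/\delta\varphi^2\rangle\big)$. The advanced propagator of $S$ is

$$
\Delta(\varphi)=A\big(1+\lambda V^{(2)}(\varphi)A\big)^{-1}.
\tag{3}
$$

As in [HR], contractions are differentiated by the Leibniz rule. To make this unconditional, we read each functional as its formal Taylor series at the point where an identity is to be checked. Contracting two arguments of a test kernel with a bidistribution gives a test kernel, and such contractions commute. So the operations above are defined on Taylor series, where the Leibniz and chain rules are algebraic identities. The smoothness questions raised in [HRV] therefore play no role.

### Graphs

Our graphs have two external vertices $1,2$ and finitely many internal vertices. Multiple edges are allowed. We use three classes.

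- $\mathcal G_3$ consists of the directed graphs without directed cycles in which $1$ has no outgoing edge, $2$ has no incoming edge, and every internal vertex has both.
- $\mathcal G_5$ consists of the graphs in $\mathcal G_3$ whose internal vertices all have valency at least $3$.
- $\mathcal G_7$ consists of the graphs obtained from those in $\mathcal G_3$ by adding any number of undirected edges, with no loop at $1$ or $2$, so that all internal vertices have total valency at least $3$.

These are the classes $\mathcal G_3(2),\mathcal G_5(2),\mathcal G_7(2)$ of [HR]. There, the conditions on $1$ and $2$ are phrased as "no directed path from $1$ to $2$". This is equivalent, because a maximal directed path must begin and end at external vertices.

Write $v,e,d$ for the numbers of internal vertices, edges and directed edges. Automorphisms fix $1$ and $2$, and may permute parallel edges and flip undirected loops.

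For $\gamma$ in $\mathcal G_5$ or $\mathcal G_7$, define $\gamma(F,G)$ as follows. Put $F$ at $1$, $G$ at $2$, and $S$ at each internal vertex. Differentiate each once for every incident edge end. Contract along directed edges with $\Delta(\varphi)$, whose first argument is at the head, and along undirected edges with $C$.

**Theorem 1** ([HR, Theorems 6.29 and 6.41]). *For regular $F,G$,*

$$
F\star_{\rm int}G=\sum_{\gamma\in\mathcal G_5}\frac{(-1)^v(-i\hbar)^{e-v}}{|\operatorname{Aut}\gamma|}\,\gamma(F,G),
\tag{a}
$$

$$
F\star_{H,\rm int}G=\sum_{\gamma\in\mathcal G_7}\frac{(-i)^{v+d}\,\hbar^{e-v}}{|\operatorname{Aut}\gamma|}\,\gamma(F,G).
\tag{b}
$$

*The sums run over isomorphism classes and are finite at each order in $\hbar$.*

## 2. Previous work and what is new

The only earlier proof I know is that of [HR]. Later papers restate or use its graph expansions [DFRW, RS, HRZ]. It has five stages:

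1. Expand $P$ and $P(F\star G)$ in graphs (Proposition 5.4, Lemmas 6.9 and 6.17).
2. Introduce morphisms and extensions of graphs, and count equivalence classes of extensions to obtain a composition formula (Lemma 6.13).
3. Insert the expansion of $P$ at both external vertices and cancel terms within an auxiliary class of graphs. This gives a formula with free propagators (Theorem 6.19).
4. Resum chains of bivalent vertices into $\Delta$, which gives (a).
5. Apply $T$ to the result, including its field-dependent propagators, which gives (b).

The proof below is new, and rests on two observations.

- **Test on exponentials.** The operator $P$ sends an exponential to an explicit exponential, on which the graph sum collapses by Taylor's formula. This replaces stages 1–3.
- **Freeze the Hessian.** The same calculation allows any quadratic part of $V$ to be moved into the propagator. Moving the Hessian at the point of evaluation removes the bivalent vertices and keeps the propagator constant. Stage 4 disappears, and in stage 5 no propagator is differentiated.

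We also obtain a stronger statement. In [HR], formula (a) is proved for formal $\lambda$, and its right side is then observed to make sense for numerical $\lambda$. Theorem 3 shows that it still satisfies the defining relation (2) in that case.

The ingredients have precedents. Gammelgaard [Ga] found an analogous sum over acyclic graphs for star products on Kähler manifolds. Karabegov's proof of that formula [Ka] uses an exponential identity analogous to (7) below. It then proceeds through a composition formula for graph operators on a Fock space, which we do not need. Cancellation at sources is the classical method for counting acyclic digraphs [Ro, Ge], and it also underlies stage 3 above. Equation (6) is a form of [HR, Proposition 5.4]. None of these results is assumed here.

## 3. The proof

### Graph sums with a constant propagator

Let $q$ be any symmetric test kernel in two variables, and set

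$$
K=A(1+\lambda qA)^{-1},
\qquad
U(\varphi)=\frac\lambda\epsilon\Big(V(\varphi)-\tfrac12\langle\varphi,q\varphi\rangle\Big).
\tag{4}
$$

Consider a directed graph with $m_{uw}$ edges from $w$ to $u$ and a functional $X_u$ at each vertex $u$. Give each vertex its own field variable $\varphi_u$, and write $\delta_u=\delta/\delta\varphi_u$. The *amplitude* of the graph is

$$
\Bigg[\prod_{u,w}\frac{D_{uw}^{\,m_{uw}}}{m_{uw}!}\ \prod_uX_u(\varphi_u)\Bigg]_{\text{all }\varphi_u=\varphi},
\qquad
D_{uw}=\epsilon\,\langle\delta_u,K\delta_w\rangle .
\tag{5}
$$

To *sum over a class of graphs*, add the amplitudes of its graphs with $n$ numbered internal vertices, divide by $n!$, and sum over $n$.

This gives each isomorphism class the usual weight $1/|\operatorname{Aut}\gamma|$. Indeed, suppose that $s$ permutations of the internal vertices preserve the matrix $(m_{uw})$. Then the class occurs $n!/s$ times, and $|\operatorname{Aut}\gamma|=s\prod m_{uw}!$.

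Let $F\diamond G$ be the sum over $\mathcal G_3$ with $F$ at $1$, $G$ at $2$, and $-U$ at every internal vertex. A graph carries the factor $\lambda^v\epsilon^{e-v}$, and $e\ge v$ because each internal vertex has an outgoing edge. So $F\diamond G$ is a well-defined power series in $\hbar,\lambda$.

**Proposition 2.** *For every $q$ we have $PF\diamond PG=P(F\star G)$. In other words, $\diamond=\star_{\rm int}$.*

**Proof.**

*Step 1: reduce to exponentials.* For a test section $f$, put $E_f(\varphi)=\exp\langle f,\varphi\rangle$ and $h=\epsilon Af$. Let $\partial_h$ be the derivative in the direction $h$, and let

$$
\tau_f=\sum_{r\ge0}\frac{\partial_h^{\,r}}{r!}
$$

be the formal translation by $h$. By (1), $X\star E_f=(\tau_fX)E_f$ for every $X$. Hence

$$
PE_f=E_f\,\exp\Big(\frac\lambda\epsilon(\tau_fV-V)\Big).
\tag{6}
$$

Since $\tau_f\tau_g=\tau_{f+g}$, the exponents telescope:

$$
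\tau_f(PE_g)\cdot PE_f=\exp\big(\epsilon\langle g,Af\rangle\big)\,PE_{f+g}=P(E_g\star E_f).
$$

It is therefore enough to prove, for all $F$ and $f$, that

$$
F\diamond PE_f=(\tau_fF)\cdot PE_f .
\tag{7}
$$

Indeed, (7) gives the proposition for the pairs $(E_g,E_f)$. At each order, $PF\diamond PG-P(F\star G)$ is a finite sum $\sum_{a,b}\langle c_{ab},F^{(a)}\otimes G^{(b)}\rangle$ with distributional coefficients. If it vanishes on exponentials, rescaling $f$ and $g$ shows that each $c_{ab}$ kills all tensors $g^{\otimes a}\otimes f^{\otimes b}$. These span a dense subspace of the test kernels symmetric in each group of variables, so the difference is zero.

Now fix $f$ and write $\tau=\tau_f$. Substituting (4) into (6) gives

$$
PE_f=c\,E_k\exp Y,
\qquad
k=(1+\lambda qA)f,
\qquad
Y=\tau U-U,
$$

where $c$ does not depend on $\varphi$. Note that $\epsilon Kk=h$, and that $Y$ contains no negative power of $\hbar$.

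*Step 2: apply the Leibniz rule at vertex $2$.* In $F\diamond(E_k\exp Y)$, expand $\exp Y=\sum_NY^N/N!$. Keep $E_k$ at vertex $2$ and give each factor $Y$ a new vertex. Then $D_{u2}$ becomes $\sum_wD_{uw}$, where $w$ runs over $2$ and the new vertices. By the multinomial theorem, the edges leaving $2$ are distributed among these vertices with exactly the weights in (5).

Suppose that $p$ of the new vertices have edges. The others are plain factors $Y$, and

$$
\sum_{N\ge p}\binom Np\frac{Y^{N-p}}{N!}=\frac{\exp Y}{p!}.
$$

Count these $p$ vertices as internal. With $n$ old internal vertices the weight is $1/(n!\,p!)$. This equals $1/(n+p)!$ times the number of ways to interleave the two numberings. Thus

$$
F\diamond(E_k\exp Y)=Z\exp Y,
$$

where $Z$ is the sum over all acyclic graphs in which $1$ has no outgoing edge, $2$ has no incoming edge, and every internal vertex has an outgoing edge. Vertex $1$ carries $F$ and vertex $2$ carries $E_k$. An internal vertex carries $Y$ if it has no incoming edge, and $-U$ otherwise.

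Each original graph has produced finitely many terms of $Z$, all divisible by its factor $\lambda^v\epsilon^{e-v}$. So we may regroup the terms freely.

*Step 3: sum over the edges leaving $2$.* Group the terms of $Z$ by the graph $\beta$ that remains when vertex $2$ and its edges are deleted. Vertex $2$ contributes the factor $E_k$. Since $\epsilon Kk=h$, a bundle of $r$ edges from $2$ to $u$ acts on the functional at $u$ as $\partial_h^{\,r}/r!$.

For fixed $\beta$, the numbers $r\ge0$ can be chosen independently at its vertices. Summing over them gives the amplitude of $\beta$ with $\tau F$ at vertex $1$ and $-\tau U$ at each internal vertex that has an incoming edge in $\beta$. An internal source of $\beta$ carries $Y$ when $r=0$ and $-U$ when $r\ge1$, so the sum there is

$$
Y-\sum_{r\ge1}\frac{\partial_h^{\,r}U}{r!}=Y-(\tau U-U)=0 .
$$

If $\beta$ has an internal vertex, then it has an internal source. To find one, follow edges backwards: the walk stops by acyclicity, and it never reaches $1$. So only $\beta=\{1\}$ contributes, and $Z=(\tau F)E_k$. This proves (7). ∎

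The case $q=0$ is the free-propagator formula [HR, Theorem 6.19].

### Proof of Theorem 1

Fix $\varphi_0$ and take $q=V^{(2)}(\varphi_0)$. Then

$$
K=\Delta(\varphi_0),
\qquad
U^{(2)}(\varphi_0)=0,
\qquad
U^{(r)}=S^{(r)}/\epsilon\quad(r\ge3).
$$

**(a)** Evaluate $F\star_{\rm int}G=F\diamond G$ at $\varphi_0$. Graphs with a bivalent internal vertex vanish. The remaining graphs form $\mathcal G_5$, and each has coefficient $(-1/\epsilon)^v\epsilon^e/|\operatorname{Aut}\gamma|$. This is (a) at $\varphi_0$.

**(b)** Put $C_{uw}=\hbar\langle C,\delta_u\otimes\delta_w\rangle$. Since $K$ is constant, differentiating (5) in $\varphi$ inserts $\sum_u\delta_u$ inside the bracket. So applying $T$ inserts

$$
\exp\Big(\frac12\sum_{u,w}C_{uw}\Big)=\prod_{u<w}\exp(C_{uw})\ \prod_u\exp(C_{uu}/2).
$$

Replacing $F,G$ by $T^{-1}F,T^{-1}G$ removes the factors $\exp(C_{11}/2)$ and $\exp(C_{22}/2)$. Expanding the other factors adds undirected edges in all possible ways, with no loop at $1$ or $2$.

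A bundle of $m$ undirected edges has weight $1/m!$, and $m$ loops at one vertex have weight $1/(2^mm!)$. The denominators count the permutations and flips of these edges, so each isomorphism class again has weight $1/|\operatorname{Aut}\gamma|$.

Now evaluate at $\varphi_0$. Graphs with an internal vertex of total valency $2$ vanish, which leaves $\mathcal G_7$. The scalar factor of a graph is

$$
(-1/\epsilon)^v\,\epsilon^d\,\hbar^{e-d}=(-i)^{v+d}\,\hbar^{e-v}.
$$

This is (b) at $\varphi_0$.

Finally, $2e\ge3v$ in both classes. A graph of order $j=e-v$ therefore has $v\le2j$ and $e\le3j$, and there are finitely many such graphs. ∎

## 4. Numerical coupling

Let $V$ be real-valued and let $\lambda$ be a real number, so that only $\hbar$ is formal. Following [HR, Proposition 5.11 and Remark 5.13], the inverse Møller operator is then defined by separating off its classical part:

$$
PG(\varphi)=\sum_{n\ge0}\big\langle a_n(\varphi),G^{(n)}(\rho(\varphi))\big\rangle,
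\qquad
\rho(\varphi)=\varphi+\lambda A^{\mathsf T}V^{(1)}(\varphi).
$$

Here $A^{\mathsf T}$ is the free retarded propagator, and the symmetric kernels $a_n$ are determined by

$$
\sum_{n\ge0}\langle a_n,f^{\otimes n}\rangle=\exp\Bigg(\lambda\sum_{r\ge2}\frac{\epsilon^{r-1}}{r!}\big\langle V^{(r)},(Af)^{\otimes r}\big\rangle\Bigg).
$$

Since $a_n=O(\hbar^{\lceil n/2\rceil})$, the sum defining $PG$ is finite at each order in $\hbar$.

**Theorem 3.** *Suppose that $1+\lambda V^{(2)}(\varphi_0)A$ has a continuous inverse on test sections, and define $\Delta(\varphi_0)$ by (3). Then, for regular $F,G$,*

$$
P(F\star G)(\varphi_0)=\sum_{\gamma\in\mathcal G_5}\frac{(-1)^v(-i\hbar)^{e-v}}{|\operatorname{Aut}\gamma|}\,\gamma(PF,PG)(\varphi_0).
$$

No invertibility of $\rho$ or $P$ is required.

**Proof.** Formula (6) holds by the definition of $P$. Repeat the proof of Proposition 2 with $q=V^{(2)}(\varphi_0)$, evaluating every amplitude at $\varphi_0$.

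In Step 1, the derivatives $F^{(a)}$ and $G^{(b)}$ are now taken at $\rho(\varphi_0)$, which does not affect the argument. In Step 2, the series for $\exp Y$ and its derivatives converge in the ordinary sense at each order in $\hbar$.

Only graphs in $\mathcal G_5$ contribute to $\diamond$ at $\varphi_0$. There are finitely many at each order in $\hbar$, and each produces finitely many terms of $Z$, of at least that order. The regrouping in Step 3 is therefore still valid, and the cancellation is unchanged. ∎
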